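\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{On the Generators of the Pohlmeyer Algebra \\ of the Closed String}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The invariant charges of the closed Nambu--Goto string form a graded Poisson
algebra whose generators have been sought since the 1980s. One infinite series
of generators has long been known, and in 2006 Pohlmeyer found a single further
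generator, in degree~$9$. He left open whether infinitely many infinite series
are needed, and whether the underlying Pohlmeyer--Rehren Lie algebra is
nevertheless finitely generated. We answer both questions in the affirmative,
in every space-time dimension $D\geq 3$. The Lie algebra is generated by its
tensors of rank at most three, whereas the Poisson algebra of a massive string
requires at least $1.2^{\,l}$ generators in every sufficiently large odd
degree~$l$. The new generators are detected by explicit characters, whose
values obey the recursion that governs depth-graded multiple zeta values.
\end{abstract}

\section{Introduction}

The description of the closed bosonic string by reparametrization invariant
quantities goes back to Pohlmeyer~\cite{P1}, who constructed infinitely many
conserved charges as cyclic sums of iterated integrals around the string.
Pohlmeyer and Rehren~\cite{PR1,PR2} showed that these charges essentially
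determine the world surface and that, for each chirality, they form a graded
Poisson algebra~$\fh$. This algebra is the starting point of an approach to
string quantization in which one deforms the relations among observables
directly~\cite{P2}. The first thing that such an approach needs is a system of
generators.

Two Lie algebras enter here. The charges are polynomials in the components of
the logarithm of a monodromy matrix, and these components span the
\emph{Pohlmeyer--Rehren Lie algebra}~$\fR$, in which a tensor of rank $l+2$ has
degree~$l$. For a string of positive mass, taken in its rest frame, the linear
parts of the charges span a subalgebra~$\fG$ of~$\fR$, and any system of
generators of~$\fh$ gives one of~$\fG$.

It has been known since~\cite{PR1} that $\fG$ is not finitely generated: each
odd degree contains an ``exceptional element'', a scalar with two spatial
indices, which is not a sum of brackets. For a long time these elements,
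together with those of degree at most one, were conjectured to suffice. The
conjecture was verified up to degree~$7$ in four dimensions~\cite{P2}, and it
was the main support for the hypothesis under which Meusburger and
Rehren~\cite{MR} quantized~$\fh$. In 2006, however, Pohlmeyer~\cite{P3}
reported that it fails in degree~$9$, where one more generator is needed. He
suggested that this might be the beginning of a second series, possibly
continuing in degree~$15$, and raised two questions:
\begin{itemize}
 \item Does $\fG$, and hence $\fh$, require an infinite number of infinite
       series of generators?
 \item Is the larger algebra $\fR$ generated by its elements of degree at most
       one?
\end{itemize}
He had checked the second statement up to degree~$5$ in four dimensions. It
reappears as a conjecture, supported by computer calculations, in the thesis of
Hansen~\cite{Ha}. The algebras have meanwhile been reformulated in terms of
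quasi-Lie bialgebras~\cite{BEH} and of the shuffle Hopf algebra~\cite{BM}, but
to our knowledge both questions have remained open, and no generator beyond the
exceptional elements and the one in degree~$9$ has been exhibited in degrees
greater than one.

We shall prove that both questions have a positive answer, in every dimension
$D\geq3$. Let us indicate how. For~$\fR$, a linear functional that vanishes on
the relevant brackets is a Lie polynomial which solves a linear equation
involving the Yang--Mills operator. The leading part of this equation is
multiplication by a nonzero polynomial on a torsion-free module, and this
forces the solution to vanish.

For~$\fG$, we evaluate the charges on superpositions of plane waves. This turns
them into rational functions of the frequencies and turns the Poisson bracket
into an algebraic operation, the gluing of two such functions along one leg. We
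then construct traces of rational functions that vanish on everything obtained
by gluing. If $\gamma_g(l)$ denotes the number of scalar generators of
degree~$l$ with $2g$ spatial indices (see Definition~\ref{def:series}), so that
the exceptional elements belong to $g=1$, the outcome is that for odd~$l$,
\begin{equation} \label{eq:intro}
 \gamma_2(l)\geq\Bigl\lfloor\frac{l-3}{6}\Bigr\rfloor~,\qquad
 \gamma_g(l)\geq1\quad(l\geq l_0(g))~,\qquad
 \sum_g\gamma_g(l)\geq1.2^{\,l}\quad(l\geq l_0)~.
\end{equation}
The first bound accounts for the generator in degree~$9$, without any computer
calculation, and shows that the second series continues in degree~$11$.

The paper is organized as follows. Section~2 recalls the three algebras and the
relation between their generators. Section~3 proves that $\fR$ is finitely
generated; it is not used in the later sections. Section~4 develops the plane
wave expansion, and Section~5 introduces the traces. Section~6 combines the two
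to construct characters of~$\fG$ and to prove the bounds~\eqref{eq:intro}.
Section~7 discusses what remains open.

\section{Algebraic setup for the invariant charges}

We work over~$\CC$. Since all structure constants are rational, our results
hold over~$\mathbb{R}$ as well. We consider words in the letters
$0,1,\dots,D-1$ and call the letters $1,\dots,D-1$ \emph{spatial}. Greek
indices run over all letters and Latin indices over the spatial ones.
Juxtaposition denotes concatenation and $\sh$ the shuffle product. If $w$ is a
word of length $|w|$, then $w^*$ denotes $(-1)^{|w|}$ times the reversed word.
All operations on words are extended linearly.

The space $\fR$ is the span of the nonempty words modulo the shuffle products
of nonempty words. The class of~$w$ is written $R(w)$ and has degree $l=|w|-2$.
Put
\begin{equation}
 \nabla_\mu w~=~\sum_{w=a\mu b}a\sh b^*~,
\end{equation}
where the sum runs over the occurrences of the letter $\mu$ in~$w$. The momenta
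$R(\mu)$ are central, and for $|w|,|w'|\geq2$ the bracket is
\begin{equation} \label{eq:bracket}
 \{R(w),R(w')\}~=~-2\sum_{\mu,\nu}\eta_{\mu\nu}\,
 R\bigl((\nabla_\mu w)\,(\nabla_\nu w')^*\bigr)~.
\end{equation}
This makes $\fR=\bigoplus_{l\geq-1}\fR_l$ a graded Lie algebra; see~\cite{PR1},
and~\cite[Section~4]{MR} for the formula. We take
$\eta=\mathrm{diag}(-1,1,\dots,1)$. The overall sign of~$\eta$ plays no role.

Words are dual to the monomials of the free associative algebra
$\CC\langle x_0,\dots,x_{D-1}\rangle$, and the shuffle product is dual to the
coproduct $U\mapsto\sum U'\otimes U''$ for which the $x_\mu$ are primitive.
Under this pairing, the dual of $\fR_l$ is the component $L_{l+2}$ of the free
Lie algebra $L$ on the~$x_\mu$; see~\cite{Re}. We extend the adjoint action of
$L$ multiplicatively to the associative algebra. Since
$\ad(U)x_\mu=\sum U'x_\mu(U'')^*$, we have
\begin{equation} \label{eq:dualgrad}
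 \langle\nabla_\mu w,U\rangle~=~\langle w,\ad(U)x_\mu\rangle~.
\end{equation}
In particular, $\nabla_\mu w$ depends only on~$R(w)$. We shall also use the
standard relation
\begin{equation} \label{eq:root}
 R(a\mu b)~=~R\bigl((a\sh b^*)\mu\bigr)~.
\end{equation}
It follows from the identity
$\sum_{b=b_1b_2}(a\mu b_1)\sh b_2^*=(a\sh b^*)\mu$, in which the terms ending
with a letter of~$b$ cancel in pairs.

Now fix a mass $m>0$ and substitute $R(\mu)=m\,\delta_{\mu0}$ in the symmetric
algebra of~$\fR$. The result is the symmetric algebra of $\fR_{\geq0}$ with its
Lie--Poisson bracket, graded so that a product of elements of degrees $l$
and~$l'$ has degree $l+l'+1$. The \emph{Pohlmeyer algebra}~$\fh$ is the graded
Poisson subalgebra spanned by the charges
\begin{equation}
 \mathcal{Z}^{(K)}_w~=~\frac{1}{K!}\sum_{\tilde w}\;
 \sum_{\tilde w=w_1\cdots w_K}R(w_1)\cdots R(w_K)~,
\end{equation}
where $\tilde w$ runs over the $|w|$ cyclic rotations of~$w$ and the $w_j$ are
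nonempty~\cite{PR1,MR}.

Call a word \emph{admissible} if it has length at least two and its first and
last letters are spatial. Let $\fG\subset\fR$ be the span of the classes of
admissible words. If $w$ is admissible, every word in $\nabla_\mu w$ begins
with a spatial letter, so \eqref{eq:bracket} shows that $\fG$ is a Lie
subalgebra.

\begin{dfn} \label{def:series}
 Let $Q_l$ be the component of degree~$l$ of $\fG/\{\fG,\fG\}$, and let
 $Q_l^{\,n}\subset Q_l$ be spanned by the admissible words with at least $n$
 spatial letters. For $g\geq1$, the number of generators of degree~$l$ in the
 \textbf{$g$-th series} is
 \[
  \gamma_g(l)~=~\dim\,Q_l^{\,2g}/Q_l^{\,2g+1}~.
 \]
\end{dfn}

The terminology is justified by the following known fact~\cite{PR1,P3}. We
recall its proof to make clear that it does not depend on the dimension.

\begin{lem} \label{lem:linear}
 Any set of homogeneous elements that generates $\fG$ as a Lie algebra, or
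 $\fh$ as a unital Poisson algebra, contains at least
 $\dim Q_l\geq\sum_g\gamma_g(l)$ elements of degree~$l$, for every $l\geq0$.
\end{lem}

\begin{proof}
For $\fG$ this is clear. Taking the linear part of a polynomial on
$\fR_{\geq0}^*$ respects brackets and annihilates constants and products of
elements of nonnegative degree. It therefore suffices to show that the linear
parts of the elements of~$\fh$ span exactly~$\fG$.

For $|w|>K$, the linear part of $\mathcal{Z}^{(K)}_w$ is a nonzero multiple of
the sum of the $R(w')$ over the rotations of~$w$ of the form $0^{K-1}w'$. For
$|w|\leq K$ it vanishes. Taking $w=0^{K-1}w'$ with $w'$ admissible and
$K-1>|w'|$, we obtain $R(w')$.

Conversely, we may assume that $w$ contains a spatial letter, since $R(0^n)=0$
for $n\geq2$. Group the rotations according to the maximal cyclic run of zeros
that contains the block $0^{K-1}$. Each group contributes a coefficient of
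$R(U_t\,w''U_t)$, where $U_t=\sum_nt^n0^n$ and $w''$ begins and ends with a
spatial letter. This class does not change if we shuffle with $U_{-t}$. Doing
so shuffles each run of zeros separately with $U_{-t}$, and
$U_t\sh U_{-t}=1$. The runs at both ends thus disappear, so all coefficients of
nonnegative degree lie in~$\fG$.
\end{proof}

\section{Finite generation of the Pohlmeyer--Rehren Lie algebra}

In this section we rescale the letter $0$ by $\sqrt{-1}$, so that $\eta$
becomes the unit matrix. We begin by writing the transpose of the bracket as a
cocycle on~$L$. This description underlies the quasi-Lie bialgebra of
Bordemann, Enriquez and Hofer~\cite{BEH}; see also the generating formula
in~\cite[Section~2.2]{MR}.

Write $X\in L$ as $X=\sum_\nu X_\nu x_\nu$ with associative polynomials
$X_\nu$, and put
\begin{equation} \label{eq:cocycle}
 c(X)~=~\sum_{\mu,\nu}X_\nu\cdot\bigl(x_\mu\otimes[x_\nu,x_\mu]\bigr)
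 ~\in~L\otimes L~,
\end{equation}
where the dot is the adjoint action on the tensor product. It is immediate
that $c([X,X'])=X\cdot c(X')-X'\cdot c(X)$. For $X\in L_N$, let $c_{a,b}(X)$ be
the component of $c(X)$ in $L_a\otimes L_b$; here $a+b=N+2$, $a\geq1$ and
$b\geq2$. Let $E_{\mu\nu}$ be the derivation of~$L$ that sends $x_\nu$ to
$x_\mu$ and the other generators to zero.

\begin{lem} \label{lem:cocycle}
 For $X\in L_N$ with $N\geq2$ and words $w,w'$ of length at least two,
 \[
  \langle\{R(w),R(w')\},X\rangle~=~2\,\langle w\otimes w',c(X)\rangle~.
 \]
 Moreover,
 \[
  c_{1,N+1}(X)=\sum_\mu x_\mu\otimes[X,x_\mu]~,\qquad
  c_{N,2}(X)=\sum_{\mu,\nu}E_{\mu\nu}X\otimes[x_\nu,x_\mu]~,
 \]
 and $c_{2,N}(X)$ is obtained from $-c_{N,2}(X)$ by exchanging the factors.
\end{lem}

\begin{proof}
By~\eqref{eq:root}, $-R(a\,(b\nu)^*)=R(a\nu b^*)=R((a\sh b)\nu)$, and the
pairing of this element with~$X$ is
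$\sum\langle a,X_\nu'\rangle\langle b,X_\nu''\rangle$. Hence
\[
 \langle\{R(w),R(w')\},X\rangle~=~2\sum_{\mu,\nu}\sum\,
 \langle\nabla_\mu w,X_\nu'\rangle\,\langle\nabla_\mu w',X_\nu''x_\nu\rangle~,
\]
and \eqref{eq:dualgrad} gives the first assertion. The components
$c_{1,N+1}$ and $c_{N,2}$ arise when $X_\nu$ acts entirely on the second or on
the first factor in~\eqref{eq:cocycle}. For the latter, note that
\eqref{eq:dualgrad} and~\eqref{eq:root} give
\[
 \langle w,\ad(X_\nu)x_\mu\rangle=\langle(\nabla_\mu w)\nu,X\rangle
 =\sum_{w=a\mu b}\langle a\nu b,X\rangle=\langle w,E_{\mu\nu}X\rangle~.
\]
The last assertion is the antisymmetry of the bracket.
\end{proof}

We need two classical facts about $L'=[L,L]$ and $L''=[L',L']$. First, $L'$ is
a free Lie algebra (the Shirshov--Witt theorem, see~\cite{Re}). Consequently,
if $C^1=L'$ and $C^{q+1}=[L',C^q]$, then $C^q/C^{q+1}$ is the space of Lie
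elements in $(L'/L'')^{\otimes q}$. Second, for $X\in L'$ let $A_\nu(k)$ be the
polynomial obtained from $X_\nu$ by substituting commuting variables $k_\mu$
for the~$x_\mu$. Then $X\mapsto A$ induces an injection
\begin{equation} \label{eq:magnus}
 L'/L''~\hookrightarrow~\CC[k_0,\dots,k_{D-1}]^D~,
\end{equation}
under which $\ad x_\mu$ becomes multiplication by~$k_\mu$ (the Magnus embedding
for Lie algebras~\cite{Shm}). Note that $k\cdot A(k)=0$, because $X$ vanishes
on commuting variables.

\begin{thm} \label{thm:finite}
 Let $D\geq3$. Then $\fR_{l+1}=\{\fR_1,\fR_l\}$ for all $l\geq1$. In
 particular, $\fR$ is generated by the finite-dimensional space
 $\fR_{-1}\oplus\fR_0\oplus\fR_1$.
\end{thm}

\begin{proof}
It suffices to show that every element of degree at least two is a sum of
brackets of elements of positive degree. By Lemma~\ref{lem:cocycle}, we must
therefore prove that $X\in L_N$, $N\geq4$, vanishes if
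\begin{equation} \label{eq:hyp}
 c_{a,b}(X)=0\qquad\mbox{for all $a,b\geq3$}~.
\end{equation}

\emph{Step 1: $X$ belongs to $L''$.}
Let $\mathfrak{b}$ be the Lie algebra with basis $\mathsf{h},\mathsf{n}$ and
$[\mathsf{h},\mathsf{n}]=\mathsf{n}$. Given orthonormal vectors $e,e',e''$ in
$\mathbb{R}^D$ and parameters $s,t$, define homomorphisms
$\rho,\rho':L\to\mathfrak{b}$ by
\[
 \rho(x_\mu)=s\,e_\mu\mathsf{h}+e''_\mu\mathsf{n}~,\qquad
 \rho'(x_\mu)=t\,e'_\mu\mathsf{h}+e_\mu\mathsf{n}~.
\]
They make $\mathfrak{b}\otimes\mathfrak{b}$ an $L$-module, in which
\[
 x_\nu\cdot(\mathsf{h}\otimes\mathsf{n})
 =t\,e'_\nu\,\mathsf{h}\otimes\mathsf{n}-e''_\nu\,\mathsf{n}\otimes\mathsf{n}~,
 \qquad
 x_\nu\cdot(\mathsf{n}\otimes\mathsf{n})
 =(se_\nu+te'_\nu)\,\mathsf{n}\otimes\mathsf{n}~.
\]
By orthonormality,
\[
 (\rho\otimes\rho')\,c(x_\nu)~=~st\,e'_\nu\,\mathsf{h}\otimes\mathsf{n}
 ~=~s\,x_\nu\cdot(\mathsf{h}\otimes\mathsf{n})
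   +s\,e''_\nu\,\mathsf{n}\otimes\mathsf{n}~.
\]
Apply $X_\nu$ and sum over~$\nu$. Since $\rho'(X)$ is a multiple
of~$\mathsf{n}$, we get
\[
 (\rho\otimes\rho')\,c(X)~=~s\,[\rho(X),\mathsf{h}]\otimes\mathsf{n}
 +s\,p(s,t)\,\mathsf{n}\otimes\mathsf{n}~,\qquad
 p(s,t)=e''\cdot A(se+te')~.
\]
The first term does not depend on~$t$. The contribution of $c_{a,b}(X)$ to the
coefficient of $\mathsf{n}\otimes\mathsf{n}$ is a multiple of $s^{a-1}t^{b-1}$.
Thus \eqref{eq:hyp} implies that the form~$p$, of degree $n=N-1\geq3$, contains
no monomial $s^it^j$ with $i\geq1$ and $j\geq2$.

This remains true when we rotate $e,e'$ in their plane. The vanishing of the
coefficient of $st^{n-1}$ for all such frames says that $p$ is constant on the
unit circle. If $n$ is odd, it follows that $p=0$. If $n$ is even, $p$ is a
multiple of $(s^2+t^2)^{n/2}$, and the coefficient of $s^2t^{n-2}$ shows again
that $p=0$. As $D\geq3$, every orthonormal pair $e,e''$ extends to a triple, so
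$e''\cdot A(e)=0$ for all such pairs. Together with $e\cdot A(e)=0$, this gives
$A=0$, and $X\in L''$ by~\eqref{eq:magnus}.

\emph{Step 2: $X$ vanishes.}
Put $\Box=\sum_\mu(\ad x_\mu)^2$, and let $Y$ be the derivation of~$L$ with
$Yx_\nu=\Box x_\nu$. The composite of the cocycle~$c$ with the bracket
$L\otimes L\to L$ is a derivation, and on the generators it equals~$-Y$.
Applying the bracket to $c(X)$ and using \eqref{eq:hyp} and
Lemma~\ref{lem:cocycle}, we obtain
\begin{equation} \label{eq:heat}
 (\Box-Y)X~=~2\sum_{\mu,\nu}\bigl[E_{\mu\nu}X,[x_\nu,x_\mu]\bigr]~.
\end{equation}
On $L'/L''$, the derivation $Y$ commutes with every $\ad x_\mu$, because
$Yx_\mu\in L'$. It agrees with $\Box$ on the classes of the $[x_\mu,x_\nu]$,
since
\[
 (\Box-Y)[x_\mu,x_\nu]~=~2\sum_\kappa
 \bigl[[x_\kappa,x_\mu],[x_\kappa,x_\nu]\bigr]~\in~L''~.
\]
These classes generate $L'/L''$ under the $\ad x_\mu$, so $Y$ acts on $L'/L''$
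as multiplication by $k\cdot k$.

Suppose $X\neq0$. By Step~1, $X\in C^q\setminus C^{q+1}$ for some $q\geq2$.
Derivations of $L$ preserve $C^q$, so the right-hand side of~\eqref{eq:heat}
lies in $C^{q+1}$. By~\eqref{eq:magnus}, $C^q/C^{q+1}$ embeds in a free module
over the ring of polynomials in $q$ vectors $k^{(1)},\dots,k^{(q)}$. The
derivations $\ad x_\mu$ and $Y$ act on it by the Leibniz rule, so $\Box-Y$ acts
as multiplication by
\[
 \Bigl(\sum_jk^{(j)}\Bigr)\cdot\Bigl(\sum_jk^{(j)}\Bigr)
 -\sum_jk^{(j)}\cdot k^{(j)}~=~2\sum_{i<j}k^{(i)}\cdot k^{(j)}~.
\]
This polynomial is nonzero. Hence $X\in C^{q+1}$, a contradiction.
\end{proof}

\begin{rmk}
The hypothesis $D\geq3$ is necessary. For $D=2$ we have $\dim\fR_1=2$ and
$\dim\fR_2=3$, so $\{\fR_1,\fR_1\}\neq\fR_2$.
\end{rmk}

\section{Plane wave expansion of the charges}

We now represent the elements of~$\fG$ by rational functions. Passing from
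words to rational functions is familiar from \'Ecalle's mould calculus; see,
e.g.,~\cite{Cha}. The additional point here is the
substitution~\eqref{eq:lightcone} below, which removes the time component from
the bracket. It amounts to the light-cone gauge~\cite{GGRT} in one dimension
higher. (For the relation between the charges and light-cone variables,
see~\cite{Sch}.)

Let $I$ be a finite set of at least two \emph{legs}. To each leg~$p$ we attach
a \emph{frequency} $\omega_p$ and a \emph{polarization}
$\alpha_p\in\CC^{D-1}$. We write $\omega_S=\sum_{p\in S}\omega_p$ and denote by
$H_I$ the hyperplane $\omega_I=0$. Over the field of rational functions
on~$H_I$, consider the commutative algebra with generators $\theta_p$ and
relations $\theta_p^2=0$. It has the basis $\theta_S=\prod_{p\in S}\theta_p$
and the derivation $\partial\theta_S=\omega_S\theta_S$. One may think of
$\theta_p$ as an infinitesimal multiple of $\exp(\omega_p\sigma)$.

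Let $\mathcal{A}$ be the quotient of this algebra by~$\theta_I$, and let $\fm$
be its maximal ideal. Then $\partial$ is invertible on~$\fm$. For
$f,f'\in\fm$, the coefficient of $\theta_I$ in the product of lifts of $f$
and~$f'$ is independent of the lifts. We denote it by $(f,f')$. Clearly,
\begin{equation} \label{eq:parts}
 (\partial f,f')=-(f,\partial f')~,\qquad
 (hf,f')=(f,hf')\quad\mbox{for $h\in\mathcal{A}$}~.
\end{equation}
Define
\begin{equation} \label{eq:lightcone}
 u^i~=~\sum_{p\in I}\alpha_p^i\,\theta_p~,\qquad
 u^0~=~1+\frac14\sum_iu^iu^i~.
\end{equation}
For words that are empty or begin with a spatial letter, define iterated
integrals by
\[
 J(\emptyset)=1~,\qquad J(a\mu)=\partial^{-1}\bigl(J(a)\,u^\mu\bigr)\in\fm~.
\]
Induction on the lengths and the Leibniz rule give $J(a\sh b)=J(a)J(b)$. The
\emph{amplitude} of an admissible word $w=a\,i$ is
\begin{equation}
 \Phi_I(w)~=~\bigl(J(a),u^i\bigr)~.
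\end{equation}
It is rational in the frequencies, multilinear in the polarizations, and
unchanged by a relabelling of the legs. It vanishes if $w$ has more than $|I|$
spatial letters. If $w$ has exactly $n=|I|$ spatial letters, only the constant
term of $u^0$ contributes, and
\begin{equation} \label{eq:chain}
 \Phi_I(i_1\,0^{b_1}\,i_2\cdots0^{b_{n-1}}\,i_n)~=~
 \sum_{(p_1,\dots,p_n)}\;
 \frac{\alpha_{p_1}^{i_1}\cdots\alpha_{p_n}^{i_n}}
      {\prod_{j=1}^{n-1}(\omega_{p_1}+\dots+\omega_{p_j})^{b_j+1}}~,
\end{equation}
where the sum runs over all orderings of~$I$.

\begin{dfn}
 Two subsets of~$I$ are \textbf{compatible} if one of them or its complement is
 contained in the other or its complement. A \textbf{tree term} is an
 expression $q(\omega)\prod_{S\in\mathcal{N}}\omega_S^{-a_S}$ on~$H_I$, where
 $q$ is a polynomial, the $a_S$ are nonnegative integers and $\mathcal{N}$ is a
 family of pairwise compatible nonempty proper subsets of~$I$.
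\end{dfn}

Since $\omega_S=-\omega_{I\setminus S}$, we may always arrange that the sets of
a tree term avoid a given leg, and then any two of them are nested or disjoint.

For a nonempty set of legs~$A$, we write $\Phi^i_A(w)$ for the amplitude on
$A\cup\{o\}$, where the extra leg $o$ has frequency $-\omega_A$ and its
polarization is the $i$-th unit vector.

\begin{prp} \label{prop:glue}
 The amplitude $\Phi_I$ induces a linear map on~$\fG$ whose values are sums of
 tree terms. For $F,F'\in\fG$,
 \begin{equation} \label{eq:glue}
  \Phi_I(\{F,F'\})~=~2\sum_{I=A\sqcup B}\omega_B\sum_i\Phi^i_A(F)\,\Phi^i_B(F')~,
 \end{equation}
 where $A$ and $B$ are nonempty.
\end{prp}

\begin{proof}
By induction, the coefficient of $\theta_A$ in $J(a)$ is a linear combination
of products of factors $\omega_S^{-1}$, with sets $S\subset A$ that are nested
or disjoint. Hence amplitudes are sums of tree terms.

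Let $w=\mu_1\cdots\mu_N$ be admissible. Put $J_r=J(\mu_1\cdots\mu_r)$ and
$\tilde J_r=J((\mu_r\cdots\mu_N)^*)$, with $J_0=\tilde J_{N+1}=1$, so that
\begin{equation} \label{eq:ode}
 \partial J_r=J_{r-1}u^{\mu_r}~,\qquad
 \partial\tilde J_r=-u^{\mu_r}\tilde J_{r+1}\qquad(1\leq r\leq N)~.
\end{equation}
Integrating by parts repeatedly with~\eqref{eq:parts}, starting from $r=N-1$,
we find
\begin{equation} \label{eq:cut}
 \Phi_I(w)~=~-(J_r,\partial\tilde J_{r+1})\qquad(1\leq r\leq N-1)~.
\end{equation}
Equivalently, for each $1\leq r\leq N$, $\Phi_I(w)$ is the coefficient of
$\theta_I$ in $J_{r-1}\,u^{\mu_r}\tilde J_{r+1}$. (At least two of these three
factors lie in~$\fm$, so the coefficient is well defined.) This argument
remains valid if $u^{\mu_1},\dots,u^{\mu_N}$ are replaced by arbitrary elements
of~$\mathcal{A}$, the first and the last lying in~$\fm$.

Next put
\[
 f_\mu~=~J(\nabla_\mu w)~=\sum_{r:\,\mu_r=\mu}J_{r-1}\tilde J_{r+1}~\in~\fm~,
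 \qquad\varphi_i~=~f_i+\tfrac12u^if_0~.
\]
We claim that, for every nonempty proper subset $A$ of~$I$,
\begin{equation} \label{eq:gradient}
 \Phi^i_A(w)~=~\mbox{coefficient of $\theta_A$ in $\varphi_i$}~.
\end{equation}
Indeed, adding the leg $o$ to $A$ changes $u^j$ by $\delta^j_i\theta_o$ and
$u^0$ by $\frac12u^i\theta_o$. The amplitude is multilinear in the $N$ factors
$u^{\mu_r}$, and exactly one of them must supply~$\theta_o$. Evaluating the
term in which the $r$-th factor does so by means of the product
$J_{r-1}\,u^{\mu_r}\tilde J_{r+1}$, and summing over~$r$, we
get~\eqref{eq:gradient}. Any leg can play the role of~$o$, and $\nabla_\mu w$
depends only on $R(w)$. Thus \eqref{eq:gradient} also shows that all amplitudes
are well defined on~$\fG$.

By~\eqref{eq:ode},
\begin{equation} \label{eq:repar}
 \sum_\mu u^\mu\partial f_\mu~=~
 \sum_{r=2}^{N}J_{r-2}\,u^{\mu_{r-1}}u^{\mu_r}\tilde J_{r+1}
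 -\sum_{r=1}^{N-1}J_{r-1}\,u^{\mu_r}u^{\mu_{r+1}}\tilde J_{r+2}~=~0~,
\end{equation}
which expresses reparametrization invariance. Let $f'_\mu$ and $\varphi'_i$
belong to a second admissible word~$w'$. Equations \eqref{eq:bracket}
and~\eqref{eq:cut} give
\[
 \tfrac12\,\Phi_I(\{R(w),R(w')\})~=~\sum_i(f_i,\partial f'_i)-(f_0,\partial f'_0)~.
\]
On the other hand, \eqref{eq:parts}, \eqref{eq:lightcone} and~\eqref{eq:repar}
give
\begin{align*}
 \tfrac12\sum_i\bigl(f_i,\partial(u^if'_0)\bigr)
  &=\tfrac12\,(u^0\partial f_0,f'_0)~,\\
 \tfrac12\sum_i\bigl(u^if_0,\partial f'_i\bigr)
  &=-\tfrac12\,(f_0,u^0\partial f'_0)~,\\
 \tfrac14\sum_i\bigl(u^if_0,\partial(u^if'_0)\bigr)
  &=\tfrac12\bigl(f_0,(u^0-1)\partial f'_0\bigr)
   -\tfrac12\bigl((u^0-1)\partial f_0,f'_0\bigr)~.
\end{align*}
These three expressions add up to $-(f_0,\partial f'_0)$. Therefore
$\Phi_I(\{R(w),R(w')\})=2\sum_i(\varphi_i,\partial\varphi'_i)$, which
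is~\eqref{eq:glue} in view of~\eqref{eq:gradient}.
\end{proof}

\section{Traces of rational functions}

Let $\mathcal{F}_g$ be the ring of rational functions of $n_1,\dots,n_g$ whose
denominators are products of linear forms. For $\phi\in\mathcal{F}_g$, one of
the variables~$n$, and an odd integer $a\geq1$, put
\begin{equation}
 \tau_a^{n}\phi~=~\sum_{\pi}\operatorname*{Res}_{n=\pi}\,(n-\pi)^{a-1}\phi~,
\end{equation}
where $\pi$ runs over the poles of $\phi$ as a function of~$n$. In other words,
we add up the coefficients of all terms $(n-\pi)^{-a}$ in the partial fraction
expansion. (Such sums are a coarse version of the discrete residues
of~\cite{CS}.) The result is a function of the same kind in the other
variables.

The operator $\tau_a^n$ is linear over functions of the other variables and
commutes with invertible linear substitutions among them. If $h$ is a linear
form in the other variables, then
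\begin{equation} \label{eq:odd}
 \tau_a^n\bigl(\phi(n+h)\bigr)=\tau_a^n\phi~,\qquad
 \tau_a^n\bigl(\phi(h-n)\bigr)=-\tau_a^n\phi~,
\end{equation}
the second relation because $a$ is odd.

Introduce noncommuting symbols $y_1,y_3,y_5,\dots$, and say that the monomial
$P=y_{a_1}\cdots y_{a_g}$ has \emph{depth}~$g$ and \emph{weight}
$a_1+\dots+a_g$. Define $T_P:\mathcal{F}_g\to\CC$ by
\begin{equation} \label{eq:T}
 T_P~=~\sum_{\sigma\in S_g}
 \tau_{a_g}^{n_{\sigma(g)}}\circ\dots\circ\tau_{a_1}^{n_{\sigma(1)}}~,
\end{equation}
and extend linearly to polynomials $P$ of depth~$g$. This sum over flags is
closely related to the symbol map of Charlton, Radchenko and
Rudenko~\cite{CRR}, although we use none of their results. The functional $T_P$
is invariant under permutations of the variables and changes sign when one
variable does.

\begin{lem} \label{lem:product}
 If $P$ is a Lie polynomial of depth~$g$, then $T_P(\phi\psi)=0$ whenever the
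 variables are split into two nonempty sets, $\phi$ depends only on the first
 and $\psi$ only on the second.
\end{lem}

\begin{proof}
Each trace acts on only one of the two factors. Grouping the permutations
in~\eqref{eq:T} by the positions that the variables of $\phi$ occupy, we get
$T_P(\phi\psi)=\sum T_{P'}(\phi)\,T_{P''}(\psi)$. Here $\sum P'\otimes P''$ is
the component of the coproduct of~$P$ whose two depths are the sizes of the two
sets. It vanishes because Lie polynomials are primitive.
\end{proof}

From now on, $P$ is a Lie polynomial of depth~$g$, and
$I=\{1,\bar1,\dots,g,\bar g\}$ is divided into the \emph{pairs}
$\{j,\bar j\}$. We want to restrict amplitudes to the subspace
\[
 \Lambda:\qquad\omega_j=n_j~,\quad\omega_{\bar j}=-n_j
\]
of~$H_I$. The form $\omega_S$ vanishes on $\Lambda$ exactly when $S$ is a union
of pairs. We call a tree term \emph{reducible} if its family $\mathcal{N}$
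contains such a set, and \emph{irreducible} otherwise.

\begin{lem} \label{lem:theta}
 There is a linear functional $\Theta_P$ on the space of functions on $H_I$
 spanned by the tree terms such that $\Theta_P(\phi)=0$ for every reducible
 tree term, and
 \[
  \Theta_P(\phi)~=~T_P\bigl(n_1\cdots n_g\,\phi|_\Lambda\bigr)
 \]
 for every irreducible one.
\end{lem}

\begin{proof}
Let $\kappa_1=\dots=\kappa_{g-1}=1$ and $\kappa_g=1-g$. These numbers add up to
zero, but no nonempty proper subset of them does. Substitute
$\omega_j=n_j+\epsilon\kappa_j$ and $\omega_{\bar j}=-n_j$. No $\omega_S$ with
$\emptyset\neq S\neq I$ becomes zero, so a sum $\phi$ of tree terms has a
Laurent expansion in~$\epsilon$ with coefficients in~$\mathcal{F}_g$. Let
$\phi_0$ be the coefficient of~$\epsilon^0$, and put
$\Theta_P(\phi)=T_P(n_1\cdots n_g\,\phi_0)$. This depends only on the
function~$\phi$, and $\phi_0=\phi|_\Lambda$ for an irreducible term.

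Suppose that the family of a tree term contains the union of the pairs with
$j\in M$, where $\emptyset\neq M\neq\{1,\dots,g\}$. By compatibility, each
factor of the denominator depends either only on $\epsilon$ and the $n_j$ with
$j\in M$, or only on $\epsilon$ and the remaining~$n_j$. The numerator is a sum
of monomials. Hence $n_1\cdots n_g\,\phi_0$ is a sum of products as in
Lemma~\ref{lem:product}, and $\Theta_P(\phi)=0$.
\end{proof}

\section{Generators of the Pohlmeyer algebra}

\subsection{Construction of characters}

Let $\operatorname{tr}\Phi_I(F)$ be the amplitude of $F$ with the polarizations
of each pair contracted: we set $\alpha_j$ and $\alpha_{\bar j}$ equal to the
same unit vector and sum over the $D-1$ unit vectors, for every~$j$. Define
\begin{equation}
 \chi_P(F)~=~\Theta_P\bigl(\operatorname{tr}\Phi_I(F)\bigr)\qquad(F\in\fG)~.
\end{equation}
This functional is invariant under $O(D-1)$ and vanishes on admissible words
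with more than $2g$ spatial letters.

\begin{prp} \label{prop:character}
 For every Lie polynomial $P$ of depth~$g$, the functional $\chi_P$ vanishes on
 $\{\fG,\fG\}$.
\end{prp}

\begin{proof}
We show that each decomposition $I=A\sqcup B$ in~\eqref{eq:glue} contributes
zero. Before the frequencies are restricted to~$H_I$, the fully contracted
product
\[
 \Psi~=~\operatorname{tr}\sum_i\Phi^i_A(F)\,\Phi^i_B(F')
\]
is a function on $H_{A\cup\{o\}}\times H_{B\cup\{o\}}$, and it is a sum of
products of two tree terms. If we choose the sets in both factors to avoid~$o$,
each such product becomes a tree term on~$H_I$, all of whose sets lie in $A$ or
in~$B$. We must prove that $\Theta_P(\omega_B\Psi)=0$.

Let $C$ be the set of $j$ such that the pair $\{j,\bar j\}$ has one leg in $A$
and one in~$B$. If $C$ is empty, $A$ is a union of pairs. We may add it to the
family of each tree term, so all terms are reducible and we are done.

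Suppose now that $C$ is not empty. The two factors of $\Psi$ are joined by
$|C|+1$ contractions, namely the pairs in~$C$ and the two legs~$o$. Since
amplitudes are symmetric in their legs, $\Psi$ is invariant under the group
$\mathfrak{S}$ that permutes these connections, acting simultaneously on both
factors.

A product of two tree terms becomes reducible on $H_I$ exactly when one of its
sets, or the complement of that set in $A\cup\{o\}$ or $B\cup\{o\}$, is a union
of pairs not in~$C$. This property is preserved by~$\mathfrak{S}$, which fixes
the legs of those pairs. Averaging an expansion of $\Psi$ over $\mathfrak{S}$,
we can therefore write $\Psi=\Psi_{\rm red}+\Psi_{\rm irr}$, where
$\Psi_{\rm red}$ is a sum of reducible terms and $\Psi_{\rm irr}$ is an
$\mathfrak{S}$-invariant sum of irreducible ones. By Lemma~\ref{lem:theta},
only $\Psi_{\rm irr}$ contributes.

On~$\Lambda$, let $m_j=\pm n_j$ for $j\in C$ be the frequency of the leg of the
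$j$-th pair that lies in~$A$, and let $m_o=-\sum_{j\in C}m_j$. Then $m_o$ is
the frequency of the leg $o$ of the first factor, and $m_o=\omega_B$. The
corresponding legs of the second factor have the opposite frequencies. Thus
$\mathfrak{S}$ acts on $\Lambda$ by permuting $m_o$ and the~$m_j$, and
\[
 \Theta_P(\omega_B\Psi)=\pm\,T_P(\psi)~,\qquad
 \psi~=~m_o\prod_{j\in C}m_j\prod_{j\notin C}n_j\;\Psi_{\rm irr}|_\Lambda~,
\]
where $\psi$ is $\mathfrak{S}$-invariant.

Consider one of the iterated traces that make up $T_P(\psi)$, and let $n_j$ be
the first variable with $j\in C$ to be traced. The exchange of $m_j$ and $m_o$
is a substitution $n_j\mapsto h-n_j$, where $h$ is a linear form in the other
variables indexed by~$C$. It commutes with all earlier traces, since they
concern variables not indexed by~$C$. So the function to which the trace in
$n_j$ is applied is invariant under this substitution, and that trace vanishes
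by~\eqref{eq:odd}.
\end{proof}

\subsection{Evaluation of the characters}

It remains to show that sufficiently many of the $\chi_P$ are independent, and
to do so with only two spatial directions at our disposal. Assume $D\geq3$, and
let $z$ and $\bar z$ be the linear combinations
$(\mathbf{1}\pm\sqrt{-1}\;\mathbf{2})/\sqrt2$ of the first two spatial letters.
For $k=(k_1,\dots,k_g)$ with all $k_j\geq1$, put
\begin{equation}
 W_k~=~R\bigl(z\,0^{k_1-1}\,z\,0^{k_2-1}\cdots z\,0^{k_g-1}\;0\;\bar z^{\,g}\bigr)
 ~\in~\fG~.
\end{equation}
This element has $2g$ spatial letters and degree $k_1+\dots+k_g+g-1$. Define
the generating series
\begin{equation}
 Z_P(\xi_1,\dots,\xi_g)~=~T_P\Bigl(\prod_{j=1}^g\frac{1}{N_j-\xi_j}\Bigr)~,
 \qquad N_j=n_1+\dots+n_j~,
\end{equation}
where the argument is expanded in powers of the~$\xi_j$ and $T_P$ is applied to
each coefficient. This makes sense for all polynomials $P$ of depth~$g$.

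\begin{lem} \label{lem:values}
 For a Lie polynomial $P$ of depth~$g$, the number $\chi_P(W_k)$ is $2^gg!$
 times the coefficient of $\xi_1^{k_1-1}\cdots\xi_g^{k_g-1}$ in~$Z_P$.
\end{lem}

\begin{proof}
We use~\eqref{eq:chain}. The contraction of $z$ with $\bar z$ is~$1$, and the
contraction of either with itself is~$0$. Hence only those orderings survive in
which every pair has one leg among the first $g$ places and one among the
last~$g$. All these terms are irreducible. By the behavior of $T_P$ under
permutations and sign changes, the $2^gg!$ choices for the first $g$ places
contribute equally, so we may take these places to be $1,\dots,g$.

Reading the last $g$ places backwards, and splitting off one factor $N_g^{-1}$
from the $g$-th denominator, we find on $\Lambda$ the function
\[
 \prod_{j=1}^gN_j^{-k_j}\sum_{\sigma\in S_g}\;\prod_{j=1}^g
 \frac{1}{n_{\sigma(1)}+\dots+n_{\sigma(j)}}
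 ~=~\frac{1}{n_1\cdots n_g}\prod_{j=1}^gN_j^{-k_j}~.
\]
The sum over $\sigma$ is evaluated by induction, grouping the terms by
$\sigma(g)$. The assertion now follows from Lemma~\ref{lem:theta}.
\end{proof}

\begin{lem} \label{lem:recursion}
 We have $Z_{y_a}=\xi_1^{a-1}$. If $P$ has depth $g-1\geq1$, then
 \begin{equation} \label{eq:ihara}
  Z_{Py_a}~=~\sum_{j=1}^{g}(\xi_j-\xi_{j-1})^{a-1}Z_P^{(j)}
  \;-\;\sum_{j=1}^{g-1}(\xi_{j+1}-\xi_j)^{a-1}Z_P^{(j)}~,
 \end{equation}
 where $\xi_0=0$ and $Z_P^{(j)}$ is $Z_P$ evaluated at $\xi_1,\dots,\xi_g$ with
 $\xi_j$ omitted. In particular, for a monomial $P$, the series $Z_P$ is a
 homogeneous polynomial with integer coefficients, whose degree is the weight
 of $P$ minus its depth.
\end{lem}

\begin{proof}
The first formula says that $\tau_a^n$ sends the series $1/(n-\xi)$ to
$\xi^{a-1}$. For the second, group the terms of $T_{Py_a}$ by the variable
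$n_j$ that is traced last. We must then apply $T_P$ in the other variables,
followed by~$\tau_a^{n_j}$. For $j\geq2$, use
\[
 \frac{1}{(N_{j-1}-\xi_{j-1})(N_j-\xi_j)}~=~
 \frac{1}{n_j-(\xi_j-\xi_{j-1})}
 \Bigl(\frac{1}{N_{j-1}-\xi_{j-1}}-\frac{1}{N_j-\xi_j}\Bigr)~.
\]
In each of the two resulting products, the $g-1$ remaining forms $N_i$ are the
successive partial sums of the variables other than~$n_j$, some of them shifted
by~$n_j$. A translation of one of these variables by $n_j$ removes the shifts
and, by~\eqref{eq:odd}, does not affect~$T_P$. The contribution of $j$ is
therefore $(\xi_j-\xi_{j-1})^{a-1}(Z_P^{(j)}-Z_P^{(j-1)})$. For $j=1$, the
first factor is already $1/(n_1-\xi_1)$, and the same argument gives
$\xi_1^{a-1}Z_P^{(1)}$.
\end{proof}

\begin{rmk} \label{rmk:mzv}
Equation~\eqref{eq:ihara} is the linearized Ihara action of the depth one
element $\bar\sigma_a$, in the polynomial representation of Brown~\cite{Br}.
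As $P$ runs over the Lie polynomials in $y_3,y_5,\dots$, the $Z_P$ therefore
span the Lie subalgebra of the depth-graded motivic Lie algebra generated by
$\bar\sigma_3,\bar\sigma_5,\dots$. We shall not need this identification.
\end{rmk}

The independence we need follows by reduction modulo two. Arguments of this
type are a familiar tool for motivic multiple zeta values; see~\cite{Br2}. Let
\[
 \Omega~=~\{2^r+1:r\geq1\}~=~\{3,5,9,17,\dots\}~.
\]

\begin{lem} \label{lem:modtwo}
 Let $P=y_{a_1}\cdots y_{a_g}$ with all $a_j\in\Omega$. Modulo~$2$, the only
 monomial of $Z_P$ divisible by $\xi_1\cdots\xi_g$ is
 $\xi_1^{a_1-1}\cdots\xi_g^{a_g-1}$, and its coefficient is~$1$. Consequently,
 $P\mapsto Z_P$ is injective on the polynomials of depth $g$ in the $y_a$,
 $a\in\Omega$.
\end{lem}

\begin{proof}
We use induction on~$g$, the case $g=1$ being clear. If $\beta=a-1$ is a power
of two, then $(\xi-\xi')^\beta\equiv\xi^\beta+\xi'^{\,\beta}$ modulo~$2$. For
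$j<g$, the coefficient of $Z_P^{(j)}$ in~\eqref{eq:ihara} is thus congruent to
$\xi_{j-1}^\beta+\xi_{j+1}^\beta$, so the whole term does not involve~$\xi_j$.
For $j=g$, the part that involves $\xi_g$ is
$\xi_g^\beta\,Z_P(\xi_1,\dots,\xi_{g-1})$. This proves the first assertion. It
shows that, for any finite set of such monomials~$P$, the matrix of
coefficients of the $Z_P$ has a maximal minor that is odd.
\end{proof}

\subsection{The main theorems}

We can now state our results on the generators of $\fG$ and~$\fh$.

\begin{thm} \label{thm:bound}
 Let $D\geq3$, $g\geq1$ and $l\geq0$. Then $\gamma_g(l)$ is at least the
 dimension of the space of polynomials $Z_P$, where $P$ runs over the Lie
 polynomials of depth $g$ and weight $l+1-g$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:character}, $\chi_P$ defines a functional on~$Q_l$. It
vanishes on $Q_l^{\,2g+1}$ and so induces a functional on
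$Q_l^{\,2g}/Q_l^{\,2g+1}$. By Lemmas \ref{lem:values} and~\ref{lem:recursion},
its values on the elements $W_k$ of degree $l$ determine~$Z_P$.
\end{proof}

\begin{thm} \label{thm:series}
 Let $D\geq3$.
 \begin{enumerate}
  \item For every $g\geq1$, we have $\gamma_g(l)\geq1$ for all odd
        $l\geq6g-3$, with at most two exceptions. Thus each of the infinitely
        many series is infinite.
  \item For all odd $l\geq3$, we have $\gamma_2(l)\geq\lfloor(l-3)/6\rfloor$.
  \item For all sufficiently large odd~$l$, we have
        $\sum_g\gamma_g(l)\geq1.2^{\,l}$. Hence every homogeneous system of
        generators of the Lie algebra~$\fG$, or of the Poisson algebra~$\fh$,
        contains at least $1.2^{\,l}$ elements of degree~$l$.
 \end{enumerate}
\end{thm}

\begin{proof}
For the first statement with $g=1$, take $P=y_l$. For $g\geq2$, take
$P_b=(\ad y_3)^{g-1}y_b$ with $b\geq2g+1$ odd. This corresponds to the degree
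$l=b+4g-4$, which runs over all odd numbers $\geq6g-3$. Let $q(b)$ be the
coefficient of $\xi_1^2\cdots\xi_{g-1}^2\,\xi_g^{b-1}$ in~$Z_{P_b}$.

By Lemma~\ref{lem:recursion}, we can write
\[
 Z_{P_b}~=\sum_{0\leq i<j\leq g}(\xi_j-\xi_i)^{b-1}\,V_{ij}
\]
with polynomials $V_{ij}$ of degree $2g-2$ that do not depend on~$b$. Since
$b-1>2g-2$, only the terms with $j=g$ contribute to~$q(b)$, and in the binomial
expansion of $(\xi_g-\xi_i)^{b-1}$ only the powers of $\xi_i$ up to the second
do. Hence $q(b)$ is a polynomial in $b$ of degree at most two. For
$b\in\Omega$, it is odd by Lemma~\ref{lem:modtwo}, because $y_3^{g-1}y_b$ has
coefficient $1$ in~$P_b$. So $q$ has at most two zeros, and
Theorem~\ref{thm:bound} applies.

For the second statement, we may assume that the weight $w=l-1$ is at
least~$8$. To a Lie polynomial $P=\sum P_{ab}\,y_ay_b$ of weight $w$ with
$a,b\geq3$, associate $p(s,t)=\sum P_{ab}\,s^{b-1}t^{a-1}$. We obtain in this
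way all antisymmetric forms of degree $w-2$ that are even in each variable and
divisible by~$t$. They form a space of dimension $\lfloor w/4\rfloor-1$.
By~\eqref{eq:ihara},
\[
 Z_P(s,t)~=~p(s,t)+p(s-t,s)+p(-t,s-t)~.
\]
The kernel of $p\mapsto Z_P$ is thus the space of even period polynomials
divisible by~$t$. By the Eichler--Shimura theorem, its dimension equals that of
the space of cusp forms of weight $w$ for $SL_2(\mathbb{Z})$;
see~\cite[Sections~1.3 and~7]{Br}. This dimension is $\lfloor w/12\rfloor-1$ if
$w\equiv2\bmod12$ and $\lfloor w/12\rfloor$ otherwise. Subtracting leaves
$\lfloor(w-2)/6\rfloor=\lfloor(l-3)/6\rfloor$.

For the third statement, assign to $y_a$ the degree $(a+1)/2$. By
Theorem~\ref{thm:bound} and Lemma~\ref{lem:modtwo}, $\sum_g\gamma_g(l)$ is at
least the dimension $d_M$ of the component of degree $M=(l+1)/2$ of the free
Lie algebra on $y_3,y_5,y_9,y_{17}$. These dimensions satisfy
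\[
 \prod_M(1-t^M)^{d_M}~=~1-t^2-t^3-t^5-t^9~.
\]
The right-hand side has a simple positive zero~$t_0$. All its other zeros have
larger modulus, by the triangle inequality and because $2$ and $3$ are coprime.
Taking logarithms and applying M\"obius inversion, we get
$d_M\sim t_0^{-M}/M$. At $t=1/1.44$ one has $t^2+t^3+t^5+t^9>1.01$, so
$t_0^{-1}>1.44$. Hence $d_M\geq1.44^M>1.2^{\,l}$ for large~$M$. The assertion
about generators follows from Lemma~\ref{lem:linear}.
\end{proof}

\begin{rmk}
The generator of degree~$9$ given in~\cite{P3} provides an independent check.
Up to a factor, it is
\[
 F~=~\sum_{i,j}R\bigl((i0\sh j0)\,000\,(0i\sh0j)\bigr)~.
\]
By~\eqref{eq:cut}, the irreducible terms of its contracted amplitude on four
legs restrict to positive multiples of $n_1^{-4}n_2^{-4}(n_1\pm n_2)^{-2}$. So
$\chi_P(F)$ is a positive multiple of $T_P(n_1^{-3}n_2^{-3}(n_1+n_2)^{-2})$. On
this function, $T_{y_3y_5}$ takes the value $2$ and $T_{y_5y_3}$ the value~$0$.
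Thus $F$ is detected by the character of $[y_3,y_5]$.
\end{rmk}

\section{Conclusions and Outlook}

We have settled the two questions on generators raised in~\cite{P3}, in all
dimensions $D\geq3$. The Pohlmeyer--Rehren Lie algebra is generated by its
tensors of rank at most three. The algebra of invariant charges needs an
infinite series of scalar generators for every even number of spatial indices,
and their total number grows exponentially with the degree.

By Remark~\ref{rmk:mzv}, the generators found here are organized like
depth-graded multiple zeta values modulo products. The exceptional elements of
degree $l\geq3$ correspond to the odd zeta values $\zeta(l)$. The element of
degree~$9$ corresponds to $\zeta(3,5)$, which explains why the calculations up
to degree~$7$ saw no trace of a second series. There is a heuristic reason for
this correspondence, on which none of our proofs depends: summing a contracted
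amplitude over positive integer frequencies, with the weight $n_1\cdots n_g$,
is what one would do to compute a vacuum expectation value in Fock space, and
for $W_k$ this sum is formally a multiple zeta value.

Our results for $\fG$ and $\fh$ are lower bounds, and a complete system of
generators is still unknown. The natural question is whether the characters of
$\fG$ in degrees greater than one are parametrized by the whole depth-graded
motivic Lie algebra; if so, the Broadhurst--Kreimer conjecture (see~\cite{Br})
would predict the numbers $\gamma_g(l)$ exactly. Nor do we decide the quadratic
generation hypothesis of~\cite{MR}, which asks only that the generators can be
chosen among the charges $\mathcal{Z}^{(2)}_w$. Theorem~\ref{thm:series} shows
that if it holds, exponentially many of these charges are needed.

\end{document}
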